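\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title{The Hardness of Ordering Best Responses:\\ A Short Proof of a Tight Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a network formation game, best response dynamics ends in a pure Nash equilibrium, and the cost of this equilibrium depends on who moves when.
A {\em deviator rule} decides who moves next. Its {\em inefficiency} compares the equilibrium it produces with the cheapest one reachable from the same start.
Feldman, Snappir and Tamir proved that with $n$ players it is NP-hard to achieve inefficiency below $\Omega(n)$.

We give a shorter proof of their theorem. In our reduction each player has three paths, one player leads, and the others follow her. The outcome is decided by a single comparison of the leader's costs.
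The same proof shows that inefficiency $n-\epsilon$ is NP-hard to achieve, for every $\epsilon>0$. This is tight, as no deviator rule has inefficiency above $n$.
\end{abstract}

\section{Introduction}

When selfish players share the cost of building a network, one Nash equilibrium (NE) may cost $n$ times as much as another, where $n$ is the number of players.
It therefore matters which equilibrium they arrive at.
Under best response (BR) dynamics they get there by taking turns, each switching to the path that is currently cheapest for her.
An authority that cannot dictate paths may still be able to hand out the turns, and one would like to know how well it can use this power.

This question was posed by Feldman, Snappir and Tamir \cite{FST20}, who studied it in several classes of congestion games.
Their theorem on general network formation games \cite[Theorem 2.1]{FST20} says that approximating the best reachable equilibrium is NP-hard up to a factor of $\Omega(n)$. It is the reason they turn to restricted classes of games, and it is the subject of this paper.

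We make two contributions, with one reduction.
The first is a simpler proof of the theorem, which takes from the literature only the NP-hardness of {\em Partition}.
The second is the exact threshold: the factor $\Omega(n)$ can be taken to be $n-\epsilon$.

\subsection{Model and Problem Statement}

We use the model of \cite{FST20}.

{\bf Network formation games.}
A game \cite{AD+08} is given by a directed graph with edge costs $c_e\ge 0$, and by $n$ players, where player $i$ must pick a path from her source $s_i$ to her target $t_i$.
A {\em profile} $p$ lists one path per player.
If $\ell$ players pick an edge $e$, each of them pays $c_e/\ell$ for it.
The {\em social cost} $SC(p)$ is the total payment, which equals the total cost of the edges in use.

A {\em best response} of a player is a path that minimizes her payment while the others stay put.
She is {\em suboptimal} if her present path is not a best response, and a NE is a profile without suboptimal players.
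In each step of a {\em BR sequence}, one suboptimal player moves to a best response. The sequence continues until it reaches a NE, as it eventually must \cite{Ros73}.
We write $p^\star(p^0)$ for a cheapest NE at which a BR sequence from the profile $p^0$ can end.

{\bf Deviator rules and their inefficiency.}
A {\em deviator rule} $S$ names a suboptimal player in every profile that has one.
It is {\em polynomial} if this player can be computed in polynomial time from the game and the profile.
Its {\em inefficiency} in a game is the largest value of $SC(p)/SC(p^\star(p^0))$, where $p^0$ is any profile and $p$ is the end of a BR sequence from $p^0$ whose movers are named by $S$.

The inefficiency never exceeds $n$, by the standard bound on the price of anarchy. Indeed, in a NE no player pays more than the full cost of her path in $p^\star(p^0)$, which is at most $SC(p^\star(p^0))$.

\subsection{Our Results}

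In Section \ref{sec:NFG} we prove that, unless $\mathrm{P}=\mathrm{NP}$, no polynomial deviator rule improves the bound $n$ to $n-\epsilon$. In particular, none has inefficiency $o(n)$, and Theorem 2.1 of \cite{FST20} follows.

Both proofs reduce from Partition, and both must make the players verify that a subset holds exactly half of the total weight.
In \cite{FST20} this task is split between two special players. One moves only if the subset is heavy enough, and the other makes the desired move only if it is light enough.
These tests take place at different times, while the subset keeps growing. The analysis therefore has to force the two players to act in the right order, relate the two subsets they see, and tune a precision parameter so that the two inequalities give an equality.
A fourth group of players then turns the outcome into a gap, of roughly $n/10$.

We place the subset on one path and its complement on a second copy of that path.
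One player, the {\em leader}, can use either copy, and her discount on each is the weight it carries.
Her better discount is smallest exactly when the split is even, and only then does she prefer a third path, the {\em bridge}.
Thus one best response tests both inequalities in the same profile, and it is irrelevant how that profile arose.
No further players are needed for the gap, because the players who encode the subset follow the leader onto the bridge. Since all $n$ players take part in the gap, the bound is tight.

\subsection{Related work}

The closest work is \cite{FST20}, which contains the only earlier proof of the theorem that we know of.
From it we keep the choice of Partition, the use of one player per item to discount one edge of a long path, and the idea that a single player opens an edge which many others then join.
The last idea is rooted in the classical example with price of anarchy $n$, where nobody is willing to open a cheap common edge alone (see \cite{AD+08}).
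Forcing two complementary sums to be equal by bounding both of them is a familiar way to use Partition. In a game-theoretic setting it appears, for instance, in the work of Almagor, Alur and Bansal \cite[Theorem 12]{AAB18} on the existence of equilibria in concurrent games.

The order of moves has also been studied for its effect on convergence time, in job scheduling games \cite{EA+03} and in congestion games under fairness conditions \cite{FMS11}.
For cost-sharing games, Charikar et al.\ \cite{CK+08} bound the social cost when players arrive one at a time and connect greedily to a common root, and Balcan, Blum and Mansour \cite{BBM10} guide the dynamics by proposing strategies to the players.

\section{The Inefficiency of Polynomial Deviator Rules in Network Formation Games}
\label{sec:NFG}

\begin{theorem}
\label{thm:main}
Fix a rational $0<\epsilon\le 1$. Given a network formation game with $n$ players, a profile $p^0$ and a number $b$, it is NP-hard to distinguish between
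\[
SC(p^\star(p^0))\le b \qquad\mbox{and}\qquad SC(p^\star(p^0))>(n-\epsilon)\,b .
\]
Moreover, unless $\mathrm{P}=\mathrm{NP}$, no polynomial deviator rule has inefficiency at most $n-\epsilon$ in all games with a sufficiently large number $n$ of players.
\end{theorem}

\begin{proof}
An instance of Partition consists of positive integers $a_1,\ldots,a_m$ with an even sum $2T$. Write $a(I)=\sum_{i\in I}a_i$. Deciding whether $a(I)=T$ for some $I\subseteq\{1,\ldots,m\}$ is NP-hard \cite{Kar72}.
Set
\[
n=m+1,\qquad M=\lceil 3Tn/\epsilon\rceil,\qquad b=M+3T-\tfrac12 .
\]
Since $T\ge1$ and $M\ge 3T$, we have $M+2T<b<2M$. Also,
\begin{equation}
\label{eq:gap}
(n-\epsilon)\,b<n(M+3T)-\epsilon M\le nM .
\end{equation}

The network has two {\em rails}: an upper path $u_0\to\cdots\to u_m$ and a lower path $v_0\to\cdots\to v_m$. The $i$-th edge of each rail costs $2a_i$. A separate edge $x\to y$, the {\em bridge}, costs $b$.
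Each player is assigned an interval of the rails:
\begin{itemize}
\item Player $0$, the {\em leader}, is assigned $[0,m]$.
\item Player $i\in\{1,\ldots,m\}$, a {\em follower}, is assigned $[i-1,i]$.
\end{itemize}
A player $i$ with interval $[j,k]$ gets a private source $s_i$, a private target $t_i$, and six private edges. The edges $s_i\to u_j$ and $s_i\to v_j$ cost $M$ each, and the edges $u_k\to t_i$, $v_k\to t_i$, $s_i\to x$ and $y\to t_i$ are free (see Figure \ref{fig:net}).
No path can pass through a source or a target, so she has exactly three strategies: the upper rail, the lower rail and the bridge.
In $p^0$ the leader is on the lower rail and all the followers are on the upper rail.
This construction takes polynomial time.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[>=stealth]
\node (u0) at (0,1.4) {$u_0$};   \node (ua) at (3,1.4) {$u_{i-1}$};
\node (ub) at (6,1.4) {$u_i$};   \node (um) at (9,1.4) {$u_m$};
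\node (v0) at (0,-1.4) {$v_0$};  \node (va) at (3,-1.4) {$v_{i-1}$};
\node (vb) at (6,-1.4) {$v_i$};  \node (vm) at (9,-1.4) {$v_m$};
\node (s) at (1,0) {$s_i$};      \node (x) at (3,0) {$x$};
\node (y) at (6,0) {$y$};        \node (t) at (8,0) {$t_i$};
\draw[->,dashed] (u0)--(ua);     \draw[->,dashed] (ub)--(um);
\draw[->,dashed] (v0)--(va);     \draw[->,dashed] (vb)--(vm);
\draw[->,thick] (ua)--node[above]{$2a_i$}(ub);
\draw[->,thick] (va)--node[above]{$2a_i$}(vb);
\draw[->,thick] (x)--node[above]{$b$}(y);
\draw[->] (s)--node[above left]{$M$}(ua);
\draw[->] (s)--node[below left]{$M$}(va);
\draw[->] (s)--(x);  \draw[->] (y)--(t);
\draw[->] (ub)--(t); \draw[->] (vb)--(t);
\end{tikzpicture}
\caption{The three paths of follower $i$. Dashed arrows stand for the rest of the rails, and unlabeled solid edges are free. The leader is attached in the same way, but at the two ends of the rails.}
\label{fig:net}
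\end{center}
\end{figure}

The {\em weight} of a rail is the sum of $a_i$ over the followers on it.
Two claims describe the dynamics, before and after the bridge is first used.

\begin{claim}
\label{clm:before}
In any profile in which the bridge is unused:
\begin{enumerate}
\item[(i)] The unique best response of each follower is the leader's rail.
\item[(ii)] The unique best response of the leader is the bridge if both rails have weight $T$, and is the heavier rail otherwise.
\end{enumerate}
\end{claim}

\begin{proof}
Follower $i$ would pay $M+a_i$ on the leader's rail, $M+2a_i$ on the other rail, and $b>M+2T\ge M+a_i$ on the bridge. This gives (i).

The leader would pay $M+4T-w$ on a rail of weight $w$, and $b=M+4T-(T+\frac12)$ on the bridge.
The two weights are integers with sum $2T$. So either both equal $T$, or the larger is at least $T+1$. This gives (ii).
\end{proof}

\begin{claim}
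\label{clm:after}
A BR sequence in which some player moves to the bridge ends within $n-1$ further moves, with everyone on the bridge and with social cost $b$.
\end{claim}

\begin{proof}
A player pays more than $M$ on a rail, and at most $b/2<M$ on the bridge if she shares it. Hence the bridge is the unique best response of a player whenever someone else is on it.
The first player to enter has just best responded, so the next mover is another player, who joins her. From then on nobody leaves the bridge, and everyone not yet on it is suboptimal.
\end{proof}

Suppose that $a(I)=T$ for some $I$. Let the followers in $I$ move, and then the leader. By Claim \ref{clm:before}, these followers go to the lower rail and the leader goes to the bridge. By Claim \ref{clm:after}, $SC(p^\star(p^0))\le b$.

Suppose that there is no such $I$. Then no rail ever has weight $T$, so by Claim \ref{clm:before} nobody can be the first to enter the bridge. Every player thus pays more than $M$ in every reachable profile, and $SC(p^\star(p^0))>nM>(n-\epsilon)\,b$ by (\ref{eq:gap}). This proves the first statement.

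For the second statement, we check that BR sequences from $p^0$ are short.
While the bridge is unused, the leader changes rails only to reach the heavier one, and the followers move only to her rail. So she changes rails at most once, and each follower at most twice. With Claim \ref{clm:after}, this bounds the number of moves by $3n$.
A polynomial deviator rule can therefore be run from $p^0$ to a NE in polynomial time.
If its inefficiency is at most $n-\epsilon$, then this NE costs at most $(n-\epsilon)\,b$ if and only if some $I$ has $a(I)=T$.
Instances with a bounded number of items can be solved by enumeration, so such a rule would put Partition in $\mathrm{P}$.
\end{proof}

Best responses are unique in every profile reachable from $p^0$. The hardness is thus due to the order of the moves alone, and holds under any convention for breaking ties.

\section{Conclusions and Open Problems}

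Choosing the order of best responses can reduce the cost of a network by a factor arbitrarily close to $n$. Yet, unless $\mathrm{P}=\mathrm{NP}$, no polynomial deviator rule has a better worst-case guarantee than an arbitrary order, even by an additive constant.
The reason is that a single player who chooses among three paths can already recognize an even partition.

Our construction leaves two questions untouched.
First, it relies on edge directions to limit each player to three paths. Is the threshold also $n$ in undirected networks?
Second, for weighted players on parallel edges, \cite{FST20} shows hardness for inefficiency $\frac32$. Our leader needs long paths, so the reduction does not apply there, and it would be interesting to find the exact threshold for that class.

\end{document}
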